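\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{\large\textbf{Absence of percolation in stable graphs on the line with prescribed i.i.d.\ degrees}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Give the points of a Poisson process on $\mathbb{R}$ i.i.d.\ numbers of stubs, and pair the stubs in order of increasing distance, without creating loops or multiple edges. The resulting graph is known as the stable multi-matching. When all degrees equal 2, there is strong numerical evidence that it has an infinite component. It is shown that, when all degrees equal 3, every component is finite. The same holds for every bounded degree distribution that gives positive mass to all the integers from 3 up to its maximum, however large the mean may be. This is in contrast with higher dimensions, where large degrees force percolation. The proof uses a parity argument to produce many regeneration points for the model on a half-line, and then shows that the other half-line cannot destroy them all. Some restriction on the tail is needed: there is an infinite component for power law degrees with any exponent.
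\end{abstract}

\section{Introduction}

Random graphs with a given degree distribution are a basic tool in network modelling. The usual construction attaches stubs to the vertices and pairs them uniformly, so that geometry plays no part. Deijfen and Meester (2006) raised the question of how the stubs should be paired when the vertices have positions in space and the graph is to be stationary. They studied a rule on $\mathbb{Z}$ where every stub is given a random direction and the shortest possible connections are made first, and they showed that the edges have infinite mean length. Rules with shorter edges were found by Deijfen and Jonasson (2006).

Much of the later work on such graphs concerns their component structure, and in particular the question of whether pairing by distance produces an infinite component. That is the subject of this paper.

\subsection{Stepwise pairing without directions}

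The model that we consider was introduced by Deijfen, H\"aggstr\"om and Holroyd (2012). The vertices are the points of a Poisson process, so that there are no ties between distances, and the stubs have no directions. Let $F$ be a probability distribution on the positive integers.

\begin{itemize}
\item[1.] Give each point of a rate one Poisson process on $\mathbb{R}$ an independent number of stubs with distribution $F$.
\item[2.] Let $s$ increase from 0 to $\infty$. At time $s$, join two points at distance exactly $s$ by one edge if both still have an unused stub.
\end{itemize}

The result is a simple graph, which is stable in the sense of Gale and Shapley (1962) when the points prefer close neighbors. It is called the \emph{stable multi-matching}. We say that it \emph{percolates} if it has an infinite component.

\subsection{Percolation}

Deijfen, H\"aggstr\"om and Holroyd (2012) proved that, in dimension two and higher, the graph percolates as soon as all degrees are large enough. They also proved that it does not percolate, in any dimension, if the only degrees are 1 and 2 and degree 1 occurs. The line was studied by Deijfen, Holroyd and Peres (2011). For constant degree 2, they reduced percolation to a statement about a bounded interval, which is strongly supported by simulations. They also ruled out percolation for degree 2 when the stubs have random directions, and Deijfen and Lopes (2012) did the same for a bipartite version. Bj\"orklund, Falgas-Ravry and Holmgren (2015) constructed unbounded degree distributions for which the stable multi-matching on the line does percolate, including some that are supported on the odd integers. To our knowledge, the question has not been decided on the line for any bounded distribution that allows a degree larger than 2.

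Our main result, Theorem \ref{thm:main} in Section 2, is that there is no percolation if the largest degree $\Delta$ is at least 3 and each of the degrees $3,\ldots,\Delta$ has positive probability. This includes constant degree 3 and, for each $\Delta\geq 3$, an open and dense set of distributions on $\{1,\ldots,\Delta\}$. In particular, giving an arbitrarily small proportion of the points a third stub destroys the infinite path that is believed to exist for degree 2.

The proof has two parts. An interval with an odd number of stubs always contains a stub that is left unused, and only a bounded number of edges can pass over it. In Section 3 we remove these edges by local modifications, and show that this costs less than any power of the length of the interval. It follows that the model on a half-line has many regeneration points. In Section 4 we use the exchangeability of the pieces between these points to limit the influence of the other half-line. In Section 5 we show that power law degrees always give percolation.

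Constant degree 2 is not settled here, and neither are the constant degrees $4,5,\ldots$. We comment on this at the end of Section 4.

\section{Definition of the stable multi-matching}

A \emph{configuration} is a locally finite subset of $\mathbb{R}$, with all distances between pairs of points distinct, in which each point $y$ carries a positive integer $D_y$. We consider simple graphs on the configuration where $y$ has at most $D_y$ edges, and call $y$ \emph{saturated} if it has exactly $D_y$. The \emph{radius} $R_y$ is the length of the longest edge at $y$ if $y$ is saturated, and $R_y=\infty$ otherwise. The graph is \emph{stable} if
\begin{equation}\label{eq:stable}
\min\{R_y,R_z\}<|y-z|
\end{equation}
for all distinct points $y$ and $z$ that are not adjacent.

For a finite configuration $\omega$, write $G_s(\omega)$ for the graph that the algorithm has built by time $s$, and put $G(\omega)=G_\infty(\omega)$. A point is unsaturated in $G_s(\omega)$ precisely when its radius in $G(\omega)$ exceeds $s$. The following standard facts will be used repeatedly.

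\begin{lemma}\label{lem:basic}
{\rm (a)} Let $\omega$ be finite and $s\leq\infty$. Among graphs with no edge longer than $s$, the graph $G_s(\omega)$ is the only one that satisfies {\rm (\ref{eq:stable})} for all non-adjacent pairs at distance at most $s$.

\noindent{\rm (b)} In a stable graph, the points in an interval of length $s$ with radius larger than $s$ are pairwise adjacent. If the degrees are at most $\Delta$, there are hence at most $\Delta+1$ such points.
\end{lemma}

\noindent\textbf{Proof:} The condition in (a) says that a pair at distance $r\leq s$ is adjacent if and only if neither point is saturated by edges shorter than $r$. This is the rule of the algorithm, and it determines the graph by induction on $r$. Part (b) is immediate from (\ref{eq:stable}).\hfill$\Box$\medskip

From now on, a Poisson process has rate one unless otherwise stated, and its points carry i.i.d.\ degrees with distribution $F$. We write $D$ for a variable with this distribution. Deijfen, H\"aggstr\"om and Holroyd (2012) show that a Poisson process on $\mathbb{R}$ almost surely carries a unique stable graph $G$, and that all points are saturated in $G$. Since $G$ is a translation equivariant function of the process, it is stationary and ergodic.

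\begin{theorem}\label{thm:main}
Suppose that, for some integer $\Delta\geq 3$,
\begin{equation}\label{eq:hyp}
P(D\leq\Delta)=1\quad\textrm{and}\quad P(D=k)>0\textrm{ for }k=3,\ldots,\Delta.
\end{equation}
Then almost surely all components of $G$ are finite.
\end{theorem}

No assumption is made on the probabilities of the degrees 1 and 2. The theorem is obtained by combining Propositions \ref{prop:sealed} and \ref{prop:front} below.

\section{Sealed intervals}

Call a bounded interval $(a,b]$ \emph{sealed} if, in the stable graph built from the points of $(a,b]$ alone, every point $y$ has $y+R_y\leq b$. An empty interval is sealed. The points of a sealed interval are all saturated, and (\ref{eq:stable}) holds between them and any point to the right of $b$. Their edges are therefore not affected by adding points there. For a Poisson process, put
$$
v(t)=P\big((0,t]\textrm{ is sealed}\big)\quad\textrm{and}\quad V(t)=\int_0^t v(u)\,du.
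$$

\begin{prop}\label{prop:sealed}
Under {\rm (\ref{eq:hyp})}, we have $V(t)\geq t^{1/2-o(1)}$ as $t\to\infty$.
\end{prop}

In the proof we modify a configuration on $(0,t]$ in a bounded number of places. The difficulty is that many configurations may be mapped to the same one, since each place could a priori be anywhere in the interval. Our first lemma shows that there are few places where such a modification can be undone.

Let $\eta=\eta(t)\leq 10^{-4}$ be a deterministic number with $\eta=t^{-o(1)}$, to be chosen later. A \emph{cell} is an interval $(i\eta,(i+5)\eta]\subset(0,t]$ with $i\in\mathbb{Z}$. Each site belongs to at most five cells. To \emph{refresh} a cell is to delete each of its points independently with probability $1/2$, give the remaining points new independent degrees, and add an independent Poisson process of rate $1/2$ in the cell. Suppose that $\omega$ is a Poisson process on $(0,t]$ and that $\omega'$ is obtained by refreshing a fixed collection of disjoint cells. Within these cells, the deleted, retained and added points form independent Poisson processes of rate $1/2$. Hence
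\begin{equation}\label{eq:exch}
(\omega,\omega')\textrm{ has the same distribution as }(\omega',\omega).
\end{equation}

Let $\omega$ and $\omega'$ agree outside a cell $J$. We say that the change from $\omega$ to $\omega'$ \emph{revives $J$ at level $s$} if
\begin{itemize}
\item $G_s(\omega)$ and $G_s(\omega')$ have the same edges, apart from edges with both endpoints in $J$, and
\item some point in $J$ is unsaturated in $G_s(\omega')$.
\end{itemize}
Let $w(J,s)$ be the conditional probability, given $\omega$, that refreshing $J$ revives it at level $s$. This is non-increasing in $s$. For $x\in(0,t]$, define
$$
W_x=W_x(\omega)=\sum_J w\big(J,{\rm dist}(J,x)/2\big),
$$
where the sum is over all cells.

\begin{lemma}\label{lem:tail}
Let $\omega$ be a Poisson process on $(0,t]$ with degrees at most $\Delta$. For all $\delta,A>0$, we have $P(\sup_xW_x>t^\delta)\leq t^{-A}$ when $t$ is large.
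\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem:tail}:} We first note that distant cells can be revived simultaneously. Let $J_1,\ldots,J_r$ be cells at mutual distances larger than $s$, and suppose that for each $j$ we are given a change in $J_j$ that revives it at level $s$. Make all the changes, and replace the edges of $G_s(\omega)$ inside each $J_j$ by those that arise from the $j$-th change. A pair of points at distance at most $s$ meets at most one of the cells. Its two points thus have the same edges and degrees as after a single change, or after none. By Lemma \ref{lem:basic}(a), we have obtained the graph $G_s$ of the new configuration. It has an unsaturated point in each $J_j$.

Fix $\varepsilon>0$ and an integer $r$, and put $M=\lceil t^\varepsilon\rceil$. For $0\leq j\leq\lceil1/\varepsilon\rceil$, a \emph{$j$-box} is an interval $B=(iM^j,(i+1)M^j]$ that meets $(0,t]$. Let $Z(B)$ be the sum of $w(J,M^j)$ over the cells $J$ with right endpoint in $B$.

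Take $j$-boxes $B_1,\ldots,B_r$ whose indices $i$ differ pairwise by at least 3. Cells belonging to different boxes are then at distance larger than $M^j$. By the previous observation and (\ref{eq:exch}), the mean of $\prod_l w(J_l,M^j)$ is at most the probability that each $J_l$ contains a point of $\omega$ with radius larger than $M^j$. By Lemma \ref{lem:basic}(b), at most $C=10(\Delta+1)$ of the cells belonging to a given box contain such a point. Summing over $J_1,\ldots,J_r$ gives
$$
{\rm E}\big[Z(B_1)\cdots Z(B_r)\big]\leq C^r.
$$

Call $B$ \emph{heavy} if $Z(B)>M^2$. The probability that $B_1,\ldots,B_r$ are all heavy is at most $C^rM^{-2r}$. Among any $3r$ distinct $j$-boxes there are $r$ that are separated as above, and inside a given $(j+1)$-box there are at most $M^r$ ways to choose them. The total number of boxes is $O(t)$. Hence, outside an event of probability $O(tM^{-r})$, no $(j+1)$-box contains $3r$ heavy $j$-boxes, for any $j$. Assume that this is the case.

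Write $z_j$ for the maximum of $Z$ over all $j$-boxes. Since $w$ is non-increasing in the level, $z_{j+1}\leq M^3+3rz_j$. Also $z_0\leq 1/\eta+1\leq M^3$ for large $t$. The number of levels does not depend on $t$, so $z_j=O(M^3)$ for all $j$.

Finally, the cells with $2M^j\leq{\rm dist}(J,x)<2M^{j+1}$ belong to $O(M)$ $j$-boxes, and so contribute $O(M^4)$ to $W_x$. The cells with ${\rm dist}(J,x)<2$ contribute $O(1/\eta)$. Thus $\sup_xW_x=O(M^4)$. The lemma follows on taking $\varepsilon<\delta/4$ and $r>(A+1)/\varepsilon$.\hfill$\Box$\medskip

We now describe the modification. Let $\omega$ be a configuration on $(0,t]$ and let $x\in\omega$ be unsaturated in $G(\omega)$. Call an edge $\{y,z\}$ of $G(\omega)$ \emph{long} if
$$
|y-z|\geq\min\{|y-x|,|z-x|\},
$$
and call a point \emph{marked} if it is unsaturated or is an endpoint of a long edge. Since $R_x=\infty$, every point $y\neq x$ with $R_y\geq|y-x|$ is adjacent to $x$. All marked points are therefore within graph distance 2 of $x$. As $x$ has at most $\Delta-1$ edges, there are at most $\Delta^2$ marked points.

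Put $N=\lceil 3\log t/\log\log t\rceil$. We say that $(\omega,x)$ is \emph{admissible} if $x$ is unsaturated and
\begin{itemize}
\item[(A1)] no point lies within distance 1 of 0 or $t$;
\item[(A2)] every interval of length 2 contains at most $N$ points;
\item[(A3)] no point has a distance in $(\eta/100,100\eta]$ to a marked point.
\end{itemize}
For $y\in[1,t-1]$, let $J(y)$ be the leftmost cell that contains $[y-2\eta,y+2\eta]$.

\begin{lemma}\label{lem:surgery}
Assume {\rm (\ref{eq:hyp})} and let $(\omega,x)$ be admissible. Then there are disjoint cells $J_0=J(x),J_1,\ldots,J_k$, with $k<\Delta^2$, such that the following holds. If $\omega'$ is obtained from $\omega\setminus\{x\}$ by refreshing these cells, then, with probability at least $t^{-o(1)}$, uniformly in $(\omega,x)$,
\begin{itemize}
\item[{\rm (i)}] every point $u\in\omega'$ has radius smaller than $|u-x|$ in $G(\omega')$, and
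\item[{\rm (ii)}] for each $j\geq1$, replacing $\omega'\cap J_j$ by $\omega\cap J_j$ in $\omega'$ revives $J_j$ at level ${\rm dist}(J_j,x)/2$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem:surgery}:} The \emph{cluster} of a marked point is the set of points within distance $\eta/100$ of it. By (A3), two clusters are equal or disjoint, and each cluster is at distance more than $99\eta$ from all other points. In each cluster, choose a marked point $y$ as its center, taking $x$ as the center of its own cluster. Our cells are the corresponding $J(y)$. They are disjoint, and each contains its cluster and no other point.

We need a device for absorbing a single stub. Put $h=\eta/1000$. A \emph{plug} at $p$ consists of five points of degree 3, lying within $h/10$ of $p-2h$, $p-h$, $p$, $p+h$ and $p+2h$ respectively. Label them $1,\ldots,5$ from left to right. Run on these points alone, the algorithm first creates the edges $12,23,34,45$, then the edge $24$ and the shorter of $13$ and $35$, and finally the edge $15$. Exactly one stub is left over.

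We now construct a configuration $\omega'$ and a graph $G'$ on it. Start from $G(\omega)$ and erase all long edges. For a cluster with center $y$, let $T$ be the set of its points that still have an edge leaving the cluster, and let $e_u\geq1$ be the number of such edges at $u\in T$. Delete all other points of the cluster, together with their edges. For the cluster of $x$, every edge leaving the cluster is long, so $T$ is empty.

The points of $T$ have radius larger than $99\eta$ in $G(\omega)$, and so they are pairwise adjacent. The edges between them are not long. A point $u\in T$ thus has $n_u=|T|-1+e_u\leq\Delta$ edges left. Give it the new degree $\max\{n_u,3\}$, which has positive probability by (\ref{eq:hyp}). Unused stubs now remain in two cases only: either $|T|=1$ and there are at most two, or $|T|=2$ and there is at most one at each point. Absorb them by a plug at $y-\eta$ joined to the leftmost point of $T$, a plug at $y+\eta$ joined to the rightmost point of $T$, or both.

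In each cell, refreshing produces an outcome of this form with probability at least $c2^{-N}\eta^{10}$, where $c>0$ depends only on $F$. This is $t^{-o(1)}$, and there are at most $\Delta^2$ cells. It remains to verify (i) and (ii).

Write $R$ and $R'$ for the radii in $G(\omega)$ and $G'$. All points are saturated in $G'$, since points outside the clusters are unmarked and have lost no edges. A plug point has $R'_u<2\eta$. For any other point of $\omega'$, the longest edge in $G'$ is an edge of $G(\omega)$ that is not long. Hence
\begin{equation}\label{eq:radii}
R'_u<|u-x|\textrm{ for all }u\in\omega',\qquad R'_u\leq R_u\textrm{ if $u$ is not in a plug.}
\end{equation}

To see that $G'$ is stable, let $u$ and $z$ be non-adjacent in $G'$. If both are in the same plug, then (\ref{eq:stable}) holds because it holds in the isolated plug. If $u$ is in a plug and $z$ is outside it, then $R'_u<|u-z|$, because the spare stub of the plug is joined to the nearest point outside the plug. Suppose that neither is in a plug. If they are non-adjacent in $G(\omega)$, then (\ref{eq:stable}) follows from (\ref{eq:radii}). Otherwise they were joined by a long edge, with $|u-z|\geq|u-x|$ say, and then $R'_u<|u-z|$ by (\ref{eq:radii}). Hence $G'=G(\omega')$, and (i) follows from (\ref{eq:radii}).

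For (ii), fix $J=J_j$ with $j\geq1$ and put $s={\rm dist}(J,x)/2>2\eta$. A long edge of length $\ell$ has both endpoints within distance $2\ell$ of $x$. Every long edge with an endpoint in $J$ is therefore longer than $s$. Let $H$ consist of the edges of $G_s(\omega')$ that do not have both endpoints in $J$, together with the edges of $G(\omega)$ inside $J$. This is a graph on the configuration in (ii). Points outside $J$ have the same edges in $H$ as in $G_s(\omega')$, and points in $J$ have the same edges as in $G_s(\omega)$.

Consider a pair at distance at most $s$ that is non-adjacent in $H$. If both points are in $J$, or both are outside, then (\ref{eq:stable}) holds by what was just said. Let $u\in J$ and $z\notin J$. If $z$ is in a plug, then $R'_z<2\eta<|u-z|$. If not, then $u$ and $z$ are non-adjacent in $G(\omega)$, so either $R_u<|u-z|$ or $R'_z\leq R_z<|u-z|$. In all cases (\ref{eq:stable}) holds in $H$. By Lemma \ref{lem:basic}(a), $H$ is the graph $G_s$ of the configuration in (ii). The center of the cluster in $J$ is marked, so it has $R_y>s$ and is unsaturated in $H$. This proves (ii).\hfill$\Box$\medskip

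\noindent\textbf{Proof of Proposition \ref{prop:sealed}:} Let $\omega$ be a Poisson process on $(0,t]$. Since $P(D=3)>0$, the probability that (A1) holds and that the sum of the degrees is odd tends to $e^{-2}/2$. The probability of (A2) tends to 1, by the Poisson tail bound. When the sum is odd there is an unsaturated point $x$.

Given such an $x$, the intervals $(\eta/100,100\eta]$ are disjoint for $\eta=10^{-4i}$, $1\leq i\leq\Delta^2N+1$, and on (A2) at most $\Delta^2N$ of these values violate (A3). We can thus fix one of them, $\eta=\eta(t)$, such that with probability at least $c/N$ there is an $x$ for which $(\omega,x)$ is admissible. Since $N=o(\log t)$, we have $\eta=t^{-o(1)}$, as required above. Write $A_x$ for the event that $(\omega\cup\{x\},x)$ is admissible, where $x$ is given an independent degree. By the Mecke formula,
\begin{equation}\label{eq:mecke}
\int_1^{t-1}P(A_x)\,dx\geq t^{-o(1)}.
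\end{equation}

Let $B_x$ be the set of configurations in which every point $u$ has radius smaller than $|u-x|$. In such a configuration no edge passes over $x$, so that $(0,x]$ is sealed and so is the mirror image of $(x,t]$. Hence
$$
P(\omega\in B_x)\leq v(x)v(t-x).
$$

Fix $x$ and disjoint cells $J(x),J_1,\ldots,J_k$, and let $\omega'$ be obtained by refreshing them in $\omega$. By (\ref{eq:exch}), conditionally on $\omega'$, the contents of these cells in $\omega$ are independent refreshments of their contents in $\omega'$. The probability that (i) and (ii) of Lemma \ref{lem:surgery} hold is therefore
$$
{\rm E}\Big[{\bf 1}_{B_x}\prod_{j=1}^kw\big(J_j,{\rm dist}(J_j,x)/2\big)\Big],
$$
where the integrand is evaluated at the Poisson process $\omega'$. Summing over $k<\Delta^2$ and over the cells, and using Lemma \ref{lem:surgery}, we get
$$
t^{-o(1)}P(A_x)\leq{\rm E}\big[{\bf 1}_{B_x}(1+W_x)^{\Delta^2}\big].
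$$
For large $t$ we always have $W_x\leq t/\eta\leq t^2$. Lemma \ref{lem:tail}, with $A=2\Delta^2+3$, thus shows that for each $\delta>0$ the right-hand side is at most
$$
(2t^\delta)^{\Delta^2}v(x)v(t-x)+t^{-2}
$$
when $t$ is large. Since $\delta$ is arbitrary, (\ref{eq:mecke}) gives
$$
\int_0^tv(x)v(t-x)\,dx\geq t^{-o(1)}.
$$
Integrating this over $t\in[u/2,u]$, we conclude that $V(u)^2\geq u^{1-o(1)}$.\hfill$\Box$

\section{Percolation is impossible}

The previous section concerns intervals that have nothing to their left. We now pass to the whole line. Only the boundedness of the degrees is needed for this step.

\begin{prop}\label{prop:front}
Suppose that the degrees are at most $\Delta$ and that, for some $\gamma>0$, we have $V(t)\geq t^{2\gamma}$ for all large $t$. Then almost surely all components of $G$ are finite.
\end{prop}

We first cut the positive half-line into independent pieces. Put $T_0=0$ and let $T_{i+1}$ be the smallest $b>T_i$ such that $(T_i,b]$ is non-empty and sealed, with $T_{i+1}=\infty$ if there is none. These are stopping times, and so they form a renewal process. Write $\tau=T_1$ and
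$$
m(s)={\rm E}\big[\min\{\tau/s,1\}\big].
$$
Let $\nu(s)=\min\{i;T_i>s\}$. If the first $\nu(s)$ increments are truncated at $s$, their sum is at most $2s$. By Wald's identity,
\begin{equation}\label{eq:wald}
{\rm E}[\nu(s)]\leq 2/m(s).
\end{equation}

If $(a,b]$ is sealed and $b<c$, then $(a,c]$ is sealed if and only if $(b,c]$ is. Thus, for $T_i\leq u<T_{i+1}$, the interval $(0,u]$ is sealed only if $(T_i,u]$ is empty. The distance from $T_i$ to the next point has mean 1, so $V(s)\leq{\rm E}[\nu(s)]$. Under the hypothesis of the proposition we therefore have
\begin{equation}\label{eq:m}
m(s)\leq 2s^{-2\gamma}\quad\textrm{for large }s.
\end{equation}

In particular $\tau<\infty$ almost surely. We call the intervals $(T_i,T_{i+1}]$, with their points, \emph{pieces}. Up to translation they are i.i.d. Let $G^+$ be the union of the stable graphs of the pieces. It is a stable graph on the positive points, and all of these are saturated in it.

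The next lemma describes how the negative points can disturb $G^+$. Tracing a disagreement backwards along shorter and shorter edges is a standard device for stable matchings; see for instance Holroyd, Pemantle, Peres and Schramm (2009) and Holroyd, Martin and Peres (2020).

\begin{lemma}\label{lem:walk}
Almost surely, every edge of $G^+$ that is not in $G$ is the last step of a finite walk that starts at a negative point, has strictly increasing step lengths, and alternates between edges of $G\setminus G^+$ and edges of $G^+\setminus G$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lem:walk}:} Let $e$ be the edge. Since $G$ is stable, $e$ has an endpoint $y$ whose $D_y$ edges in $G$ are all shorter than $e$. One of them, say $\{y,y'\}$, is not in $G^+$. If $y'<0$ we stop. Otherwise, since $e$ is longer than $\{y,y'\}$, stability of $G^+$ implies that all $D_{y'}$ edges of $y'$ in $G^+$ are shorter than $\{y,y'\}$. One of them, say $\{y',y''\}$, is not in $G$. In the same way, all edges of $y''$ in $G$ are shorter than $\{y',y''\}$, and so on.

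The lengths decrease strictly, and there are gaps longer than $e$ in the Poisson process on both sides of $e$. Only finitely many pairs of points are thus available, and the procedure must stop at a negative point. Now reverse the walk.\hfill$\Box$\medskip

Such walks can be stopped by looking at $G^+$ alone. For $s\geq1$, an \emph{$s$-block} is formed by reading consecutive pieces until their total length first exceeds $s$. The \emph{entrance set} of an $s$-block $(a,b]$ is the set of lengths in $(s/2,s]$ of edges of $G^+$ with an endpoint in $(a,a+s]$. It is determined by the block, and by Lemma \ref{lem:basic}(b) it has at most $C_0=2\Delta(\Delta+1)$ elements.

Fix $k$ with $C_0^k/k!\leq1/2$. A group of $k$ consecutive $s$-blocks is called an \emph{$s$-barrier} if it is impossible to pick one number from each entrance set so that the numbers increase strictly from left to right. There are at most $C_0^k$ ways to pick the numbers, and each choice is strictly increasing for at most one of the $k!$ orderings of the blocks. If the pieces are i.i.d., then so are the blocks, and hence
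\begin{equation}\label{eq:barrier}
P(\textrm{a group of $k$ $s$-blocks is an $s$-barrier})\geq1/2.
\end{equation}
Both (\ref{eq:wald}) and (\ref{eq:barrier}) remain valid if the common distribution of the pieces is conditioned on an event, provided that $m$ is computed for the conditioned distribution.\medskip

\noindent\textbf{Proof of Proposition \ref{prop:front}:} By (\ref{eq:m}), the positive numbers $2^{\gamma n}m(2^n)$ tend to 0. There are therefore infinitely many $n$ such that
\begin{equation}\label{eq:good}
m(2^j)\geq2^{\gamma(n-j)}m(2^n)\quad\textrm{for }0\leq j\leq n.
\end{equation}
Take such an $n$, so large that $t=2^n$ satisfies $m(t)\leq1/10$. The positive constants $c,c',C$ and $K$ below do not depend on $n$.

Let $Q$ be the measure under which the pieces are i.i.d.\ and conditioned to have length at most $t$, and let $m_Q$ be the corresponding version of $m$. Since $P(\tau>t)\leq m(t)$, we have $m_Q(s)\geq m(s)-m(t)$. Also $m_Q(t)\geq m_Q(t/2)/2$. Together with (\ref{eq:good}), this gives
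\begin{equation}\label{eq:mQ}
m_Q(2^j)\geq c\,2^{\gamma(n-j)}m(t)\quad\textrm{for }0\leq j\leq n.
\end{equation}
Furthermore ${\rm E}_Q[\tau]\leq tm(t)/P(\tau\leq t)\leq2tm(t)$.

Now read the pieces from left to right in the following stages.
\begin{itemize}
\item In stage 0, read pieces until one is found whose first point is at distance more than 1 from its left end. Let $b_0$ be the right end of this piece.
\item In stage $j$, for $j=1,\ldots,n$, read disjoint groups of $k$ $2^j$-blocks until a $2^j$-barrier is found. Let $b_j$ be its right end.
\item Finally, read one $t$-block $I=(b_n,b]$.
\end{itemize}
The total number $L$ of pieces read is a stopping time. Under $Q$, each trial in stage 0 succeeds with probability at least $e^{-1}-m(t)\geq1/4$. By (\ref{eq:wald}), (\ref{eq:barrier}), (\ref{eq:mQ}) and Wald's identity,
$$
{\rm E}_Q[L]\leq4+\sum_{j=1}^n\frac{4k}{m_Q(2^j)}+\frac2{m_Q(t)}\leq\frac C{m(t)},
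\qquad
{\rm E}_Q[b]={\rm E}_Q[L]\,{\rm E}_Q[\tau]\leq2Ct.
$$
For a suitable $K$, the event $\{L\leq K/m(t),\ b\leq Kt\}$ thus has $Q$-probability at least $1/2$. It is determined by the first $\lfloor K/m(t)\rfloor$ pieces. Returning to the original measure, let $E_t$ be the event that it occurs and that these pieces all have length at most $t$. Then
\begin{equation}\label{eq:Et}
P(E_t)\geq\tfrac12\big(1-m(t)\big)^{K/m(t)}\geq c'.
\end{equation}

Assume that $E_t$ occurs and consider a walk as in Lemma \ref{lem:walk}. We claim that, for $0\leq j\leq n$, the walk does not pass $b_j$ during its steps of length at most $2^j$. For $j=0$ this holds because there is an empty interval longer than 1 between 0 and $b_0$.

Suppose that the claim holds for $j-1$ but not for $j$, and put $s=2^j$. The walk then crosses the entire $s$-barrier of stage $j$ using steps with lengths in $(s/2,s]$. Let $a$ be the left end of one of the blocks in this barrier, and consider the first step that takes the walk past $a$. It lands in $(a,a+s]$, and it is not an edge of $G^+$, since edges of $G^+$ stay within pieces. The next step is therefore an edge of $G^+$. As the walk has not yet passed $b_j$, the length of this edge is in $(s/2,s]$, and so it belongs to the entrance set of the block. The $k$ lengths obtained in this way increase strictly from left to right. This contradicts the definition of a barrier and proves the claim.

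The edges of $G^+$ in $I$ lie to the right of $b_n$ and have length at most $t=2^n$. By the claim and Lemma \ref{lem:walk}, they all belong to $G$. Since they saturate the points of $I$, no edge of $G$ joins $I$ to its complement. Hence, on $E_t$, the interval $[0,Kt]$ has a subinterval of length $t$ that contains no point of an infinite component of $G$.

If $G$ had an infinite component with positive probability, then the points in infinite components would form an ergodic point process with positive intensity. By the ergodic theorem, the longest subinterval of $[0,Kt]$ without such points would almost surely have length $o(t)$. This is incompatible with (\ref{eq:Et}), which holds for arbitrarily large $t$.\hfill$\Box$\medskip

\noindent\textbf{Proof of Theorem \ref{thm:main}:} By Proposition \ref{prop:sealed}, the hypothesis of Proposition \ref{prop:front} holds with $\gamma=1/5$.\hfill$\Box$\medskip

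We conjecture that Theorem \ref{thm:main} holds for every bounded distribution that gives positive mass to an odd integer, and in particular for all odd constant degrees. The only missing step is Lemma \ref{lem:surgery}. Without (\ref{eq:hyp}), an unused stub may remain at a point that lies between two other points of $T$, where a plug placed outside the cluster cannot reach it. When all degrees are even, the parity argument itself is lost, and the evidence for degree 2 indicates that the conclusion can then fail.

\section{Power law degrees}

We finish by showing that boundedness in Theorem \ref{thm:main} cannot be replaced by the finiteness of any given moment.

\begin{theorem}\label{thm:power}
Suppose that there are positive constants $a,c_1,c_2$ such that $c_1u^{-a}\leq P(D\geq u)\leq c_2u^{-a}$ for all $u\geq1$. Then $G$ almost surely has an infinite component.
\end{theorem}

\noindent\textbf{Proof:} Put $K_n=(2^n/n^2)^{1/a}$, and let $H_n$ be the set of points in $[0,2^n]$ with degree at least $K_n$. Consider the following events.
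\begin{itemize}
\item[(i)] The interval $[0,2^n]$ contains a point with degree at least $K_{n+1}$.
\item[(ii)] The interval $[-2^n,2^{n+1}]$ contains at most $n^{2a+4}$ points with degree at least $K_n/n^2$.
\item[(iii)] Every interval of length 2 in $[-1,2^n+1]$ contains at most $n$ points.
\end{itemize}
The probability that (i) fails is at most $e^{-cn^2}$. The expected number of points counted in (ii) is $O(n^{2a+2})$, so (ii) fails with probability $O(n^{-2})$. The probability that (iii) fails is $O(6^n/n!)$. By the Borel--Cantelli lemma, almost surely all three events occur for all large $n$.

For such $n$, we claim that every $x\in H_n$ has $R_x>2^n$. If not, then $x$ has at least $K_n$ neighbors within distance $2^n$, and by (iii) at most $n$ of them are within distance 1. One of the $2n$ intervals $x\pm(2^{j-1},2^j]$, $1\leq j\leq n$, then contains at least $(K_n-n)/(2n)$ neighbors of $x$. These have radius larger than $2^{j-1}$, so by Lemma \ref{lem:basic}(b) they are pairwise adjacent. Each of them thus has degree at least $(K_n-n)/(2n)$. For large $n$ this number exceeds both $K_n/n^2$ and $n^{2a+4}$, which contradicts (ii).

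By the claim and Lemma \ref{lem:basic}(b), the points of $H_n$ are pairwise adjacent for large $n$, and by (i) the sets $H_n$ and $H_{n+1}$ intersect. One component therefore contains $H_n$ for all large $n$. It has points of arbitrarily large degree, and so it is infinite.\hfill$\Box$

\section*{References}

\noindent Bj\"orklund, J., Falgas-Ravry, V. and Holmgren, C. (2015), On percolation in one-dimensional stable Poisson graphs, \emph{Electron. Commun. Probab.} \textbf{20}.\medskip

\noindent Deijfen, M., H\"aggstr\"om, O. and Holroyd, A.E. (2012), Percolation in invariant Poisson graphs with i.i.d.\ degrees, \emph{Ark. Mat.} \textbf{50}, 41-58.\medskip

\noindent Deijfen, M., Holroyd, A.E. and Peres, Y. (2011), Stable Poisson graphs in one dimension, \emph{Electron. J. Probab.} \textbf{16}, 1238-1253.\medskip

\noindent Deijfen, M. and Jonasson, J. (2006), Stationary random graphs on $\mathbb{Z}$ with prescribed iid degrees and finite mean connections, \emph{Electron. Commun. Probab.} \textbf{11}, 336-346.\medskip

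\noindent Deijfen, M. and Lopes, F. (2012), Bipartite stable Poisson graphs on $\mathbb{R}$, \emph{Markov Process. Related Fields} \textbf{18}, 583-594.\medskip

\noindent Deijfen, M. and Meester, R. (2006), Generating stationary random graphs on $\mathbb{Z}$ with prescribed independent, identically distributed degrees, \emph{Adv. Appl. Probab.} \textbf{38}, 287-298.\medskip

\noindent Gale, D. and Shapley, L.S. (1962), College admissions and the stability of marriage, \emph{Amer. Math. Monthly} \textbf{69}, 9-15.\medskip

\noindent Holroyd, A.E., Martin, J.B. and Peres, Y. (2020), Stable matchings in high dimensions via the Poisson-weighted infinite tree, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{56}, 826-846.\medskip

\noindent Holroyd, A.E., Pemantle, R., Peres, Y. and Schramm, O. (2009), Poisson matching, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{45}, 266-287.

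\end{document}
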